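# Singularities of Ekedahl–Oort strata in characteristic zero and in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koskivirta and La Porta related the codimension one singularities of closed Ekedahl–Oort strata to a stack of $G$-zips over $\mathbb C$. They conjectured that the smooth loci, and the normal loci, of the two stratifications agree. We determine the smooth locus of every closed stratum over $\mathbb C$, in all codimensions. We deduce its exact relation to the smooth locus in characteristic $p$, at split and non-split primes. Both parts of the conjecture fail, and the normal locus depends on $p$ even for arbitrarily large primes.

## 1. Introduction

Let $S$ be the geometric special fiber of an abelian type Shimura variety at an odd prime $p$ of good reduction. Its Ekedahl–Oort (EO) strata $(S_w)_{w\in{}^IW}$ are the fibers of a smooth surjection to the stack $\mathcal X$ of $G$-zips; see [KL, §6.6]. Their closure order $\preccurlyeq$ refines the Bruhat order $\le$.

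Koskivirta, La Porta and Reppen [KLR] characterized the smoothness of $\overline S_w$ along a stratum of codimension one. Koskivirta and La Porta [KL] turned this into an algorithm, and showed that the answer depends only on the action $\sigma$ of Frobenius on the root datum. For split $p$, they expressed it through flag spaces over the complex stack $\mathscr X_{\mathbb C}$ obtained by replacing Frobenius with the identity [KL, Theorem D]. They left open when the closed strata of $\mathscr X_{\mathbb C}$ are themselves smooth, even in codimension one. They conjectured that the smooth loci, and the normal loci, correspond to the same strata on both sides [KL, §1.4].

We answer the question and settle the conjecture. For non-split $p$, we define $\mathscr X_{\mathbb C}$ by replacing Frobenius with the pinned automorphism inducing $\sigma$.

### 1.1. Smoothness in characteristic zero

Let $\psi\colon W_I\to W_J$ be the isomorphism attached to the zip datum, and let $*$ be the Demazure product (§2). Given $v\preccurlyeq w$, choose $x^\circ\in W_I$ such that $v^*=(x^\circ)^{-1}v\psi(x^\circ)$ lies in $W^J$. There are largest elements $x^+,x^-\in W_I$ satisfying
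$$x^+v\le w*\psi(x^+),\qquad v^*\psi(x^-)\le x^-*w.$$
They are found by a decreasing iteration (§3.1). Put
$$z=x^-*w*\psi(x^+),\qquad a=(x^\circ)^{-1}v.$$

**Theorem A.** *The following are equivalent:*

1. *$\overline{\mathscr X}_{\mathbb C,w}$ is smooth at some point of $\mathscr X_{\mathbb C,v}$.*
2. *$\overline{\mathscr X}_{\mathbb C,w}$ is smooth at every point of $\mathscr X_{\mathbb C,v}$.*
3. *The Schubert variety of $z$ is smooth at $a$, and exactly $\ell(w)$ reflections $s\in W\setminus W_I$ satisfy $sa\le z$.*

Condition (3) is combinatorial, by Kumar's criterion [Ku]. We prove the theorem for every complex zip datum whose isogeny is an isomorphism. By [PWZ, §12], it therefore also applies to the closures of Lusztig's $G$-stable pieces within a $G\times G$-orbit.

### 1.2. Comparison with characteristic $p$

Let $U=\bigcup_{v\in\Gamma}S_v$ be open in $\overline S_w$, and put $\mathscr U_{\mathbb C}=\bigcup_{v\in\Gamma}\mathscr X_{\mathbb C,v}$.

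**Theorem B.** *The following are equivalent:*

1. *$U$ is smooth.*
2. *$\mathscr U_{\mathbb C}$ is smooth, and $v\le w$ for every $v\in\Gamma$.*

The same holds on the stack of $G$-zips, for any cocharacter and any prime. The Bruhat condition cannot be dropped: in signature $(3,3)$ at a split prime, the two smooth loci already differ in codimension one (§4.3).

### 1.3. Dependence on $p$

**Theorem C.**

1. *In signature $(2,2)$, the closed stratum of $w=[3124]$ is normal over $\mathbb C$, but it is not normal at any odd split prime.*
2. *Let $n\ge3$. Consider a unitary Shimura variety of signatures $(n,n)$, $(n+2,n-2)$ for $\mathbf F\mathbf E/\mathbf F$, where $\mathbf F$ is real quadratic and $\mathbf E$ is imaginary quadratic. There are $v\preccurlyeq w$ such that, for every odd prime $p$ of good reduction which is inert in $\mathbf F$ and split in $\mathbf E$,*
$$\overline S_w\text{ is normal along }S_v\iff p\ge n-3.$$

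All primes in (2) induce the same $\sigma$. So the normal locus is not a function of the root datum, the cocharacter and $\sigma$, even after excluding any fixed finite set of primes. We do not determine the normal locus in general.

The main idea for Theorem A is to replace one element of $G$ by a chain of elements. Linear chains bound the tangent space from above, using the Frobenius splittings of He and Thomsen [HT]. Cyclic chains show that the bound is attained at smooth points. Our use of flag spaces follows [KLR].

## 2. Review of zip data and flag spaces

### 2.1. Zip data

Let $G$ be connected reductive over an algebraically closed field $k$, with Borel pair $(B,T)$. The roots of $B$ are called positive. For a set $K$ of simple roots, the symbols $P_K,L_K,\Phi_K,W_K,w_{0,K},{}^KW,W^K$ have their usual meaning. Gothic letters denote Lie algebras, and $\dot u$ represents $u\in W$.

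A *zip datum* $\mathcal Z$ consists of sets $I,J$ of simple roots and an isogeny $\varphi\colon L_I\to L_J$ with $\varphi(T)=T$ and $\varphi(B\cap L_I)=B\cap L_J$. It induces bijections $\psi\colon I\to J$ and $\psi\colon W_I\to W_J$. We consider two cases:

- *Frobenius type*: $d\varphi=0$.
- *Complex type*: $k=\mathbb C$ and $\varphi$ is an isomorphism.

Write $P=P_I$, $Q=P_J$, $L=L_I$, $B_L=B\cap L$, and $h\cdot g=hg\varphi(h)^{-1}$ for $h\in L$. The zip group $E$ is generated by this action, left translations by $R_u(P)$, and right translations by $R_u(Q)$. After right translation by the frame element $z_0=\sigma(w_{0,I})w_0$, the stacks $\mathcal X$ and $\mathscr X_{\mathbb C}$ are of the form $[E\backslash G]$. Both have $\psi(x)=z_0^{-1}\sigma(x)z_0$.

We use the following facts from [PWZ, Theorems 1.3–1.5 and §9].

- The sets $G_v=L\cdot BvB$, for $v\in{}^IW$, partition $G$ into smooth $E$-stable subvarieties of dimension $\dim P+\ell(v)$. In Frobenius type they are single $E$-orbits.
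- $\overline G_w$ is the union of the $G_v$ with $v\preccurlyeq w$. This relation means that $xv\psi(x)^{-1}\le w$ for some $x\in W_I$.
- For each $v\in{}^IW$, some $x^{-1}v\psi(x)$ with $x\in W_I$ lies in $W^J$.

Let $I_v$ be the largest subset of $I$ with $v\psi(I_v)=I_v$, and put $L_v=L_{I_v}$. Then $G_v=E\cdot(L_v\dot v)$ by [PWZ, §5]. Every element of $L_v\dot v$ is $L_v$-conjugate into $(B\cap L_v)\dot v$, and a general one is conjugate into $T\dot v$ [PWZ, Proposition 2.5]. Contracting by the sum of the positive coroots of $L_v$, we obtain in complex type:

**(Z)** $E\cdot T\dot v$ is dense in $G_v$, and the closure of every $E$-orbit in $G_v$ meets $T\dot v$.

### 2.2. Schubert varieties

We call $\overline{BuB}$ the Schubert variety of $u$. The Demazure product is defined by $\overline{BuB}\,\overline{Bu'B}=\overline{B(u*u')B}$.

**(S1)** Schubert varieties are normal, and the multiplication maps on their contracted products over $B$ have connected fibers [BK, Chapter 3]. In particular, two translates of Schubert varieties in a flag variety have connected or empty intersection.

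**(S2)** For $v\in{}^IW$, the set $\{x\in W_I: xv\le u\}$ is empty or has a largest element (see [Ma]). For $u'\in W$, the set $\{b\in W:u'\le u*b\}$ has a least element (see [He]).

Both statements follow by induction on $\ell(u)$. If $s$ is simple and $us<u$, then $xv\le u$ is equivalent to $\min(xv,xvs)\le us$. This minimum is $xvs$, $xv$ or $\min(x,xs')v$, according as $vs<v$, $v<vs\in{}^IW$, or $vs=s'v$ with $s'\in W_I$. Likewise, $u'\le s*b$ is equivalent to $\min(u',su')\le b$.

**(S3)** Smoothness of $\overline{BuB}$ at $\dot u'$ does not depend on $k$. At a smooth point, the tangent space is spanned by $\mathfrak b\dot u'$ and the $\mathfrak g_{-\gamma}\dot u'$ with $\gamma>0$ and $s_\gamma u'\le u$.

This is Kumar's criterion in Brion's form [Br]. The standard neighborhood of $u'$ in $B\backslash\overline{BuB}$ projects finitely to the span of its $T$-curves. It is smooth exactly when there are $\ell(u)$ such curves and the projection has degree one. The degree is read from the equivariant multiplicity, which a Bott–Samelson resolution computes independently of $k$.

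### 2.3. Flag spaces

From now on fix $w\in{}^IW$. Put $Y=\overline{BwB}$, $X=\overline G_w$ and $n=\dim X$. For $K\subseteq I$, put
$$Y_K=L_KY=\overline{P_KwB},\qquad X_K=L_K\cdot Y.$$
Thus $X_K$ is the closed stratum of $w$ for the datum $\mathcal Z_K$ obtained by restricting $\varphi$ to $L_K$. Both varieties have dimension $\dim P_K+\ell(w)$. The projection
$$\pi_K\colon \widetilde X_K=\{(g,h)\in G\times L/(L\cap P_K):h^{-1}\cdot g\in X_K\}\longrightarrow X$$
is proper and surjective. Its source is a locally trivial $X_K$-bundle over $L/(L\cap P_K)$.

For a simple root $\beta$, the variety $Y_K$ is right $P_{\{\beta\}}$-stable if and only if $w_{0,K}w\beta<0$. Equivalently, $w\beta<0$ or $w\beta\in K$. Call $K$ *$w$-admissible* if this holds for all $\beta\in\psi(K)$. In that case $X_K=Y_K$, by dimension. There is a largest admissible subset $K_w$, and it contains $I_w$.

For $v\in{}^IW$ with $v\le w$, define
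$$D_1(v)=\{x\in W_I:xv\le w\},\qquad D_2(v)=\{x\in W_I:xv\psi(x)^{-1}\le w\}.$$

**Lemma 2.3.1.**

1. *If $D_2(v)\subseteq W_K$, the fiber of $\pi_K$ over each $g\in BvB$ is the point $(g,1)$. Conversely, if this holds for one $g\in T\dot v$, then $D_2(v)\subseteq W_K$.*
2. *$D_2(w)\subseteq W_{I_w}$.*

*Proof.* If $h\in L\cap BxB$, then $h\cdot g\in BxvB\psi(x)^{-1}B$. Every Bruhat cell in this product is indexed by an element $\ge xv\psi(x)^{-1}$. So $h\cdot g\in Y$ forces $x\in D_2(v)$. For the converse, take $h=\dot x$.

If $x\in D_2(w)$, comparing lengths gives $xw=w\psi(x)$. For a reduced word $x=s_1\cdots s_r$, each $w\psi(s_1\cdots s_i)$ lies between $w$ and $xw$, and hence in $W_Iw$. So the elements $w\psi(s_i)w^{-1}$ are simple reflections of $W_I$, and they form another reduced word for $x$. Thus $w\psi$ permutes the support of $x$. ∎

Call $y\in Y_K$ *$K$-transverse* if $\mathfrak py\cap T_yY_K=\mathfrak p_Ky$. For admissible $K$, this condition is invariant under $P_K\times P_{\psi(K)}$.

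**Lemma 2.3.2.** *Let $v\in{}^IW$ and $y\in Y_K\cap PvB$. Then $y$ is $K$-transverse if and only if $D_1(v)\subseteq W_K$. In that case $y\in P_KvB$ and $T_yY_I=\mathfrak py+T_yY_K$. Moreover, $Y_K$ is then smooth at $y$ if and only if $Y_I$ is.*

*Proof.* The map $P_K\backslash Y_K\to P\backslash Y_I$ is proper and birational, with normal target. The first condition says that it is unramified at $y$. The second says that its fiber through $y$ is a point. By Zariski's main theorem, each means that it is an isomorphism near $y$. ∎

**Lemma 2.3.3.** *Let $K=K_w$, and suppose that $v\le w$ and $D_1(v)\subseteq W_K$. For general $t\in T$, the map $\pi_K$ is unramified at $(t\dot v,1)$. If also $D_2(v)\subseteq W_K$, it is an isomorphism over a neighborhood of $t\dot v$.*

*Proof.* Let $\mathfrak v$ be the sum of the root spaces of $\mathfrak l$ outside $\mathfrak p_K$. After substituting $\operatorname{Ad}(t)\xi$ for $\xi$, the kernel of $d\pi_K$ consists of the $\xi\in\mathfrak v$ with
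$$\xi\dot v-\dot v\,d\varphi(\operatorname{Ad}(t)\xi)\in T_{\dot v}Y_K.$$
We can let $\operatorname{Ad}(t)|_{\mathfrak v}$ tend to zero. The limiting condition forces $\xi=0$, by Lemma 2.3.2. Finally, a proper map is a closed immersion near a fiber consisting of one reduced point. ∎

Taking $v=w$ shows that $\pi_{K_w}$ is birational. Hence so is $\pi_K$ for every $K\supseteq K_w$.

### 2.4. Extension of formal germs

**Lemma 2.4.1.** *Let $A$ be a smooth variety with étale coordinates $f_1,\dots,f_N$, and put $f=(f_1,\dots,f_d)$. Let $V\subseteq A$ be a smooth irreducible subvariety, and let $V^\circ\subseteq V$ be open with complement of codimension at least two.*

*Suppose given a smooth family of pointed varieties over $V^\circ$, with a morphism to $A$. Suppose that the marked point over $g$ maps to $g$, and that $f$ is étale on each member at its marked point. Denote the resulting formal germs in $A$ by $\mathfrak Y_g$.*

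*Then smooth $d$-dimensional germs $\mathfrak Y_g$ can be defined for all $g\in V$, with the following property. Let $\rho\colon V'\to V$ be a birational morphism of varieties, and let $\mathcal Y\subseteq V'\times A$ be closed. If $\mathcal Y_t$ contains $\mathfrak Y_{\rho(t)}$ for general $t\in V'$, then it does so for every $t$.*

*Proof.* In the coordinates $e_i=f_i-f_i(g)$, the germs are graphs $e_j=F_j(e_1,\dots,e_d)$, for $j>d$. The coefficients of the power series $F_j$ are regular functions on $V^\circ$, so they extend to $V$. Substitute these series into a local equation of $\mathcal Y$. The resulting coefficients are regular functions on an open subset of $V'$. They vanish generically, and hence vanish. ∎

Suppose now that $X$ is smooth at $g$, and let $K=K_w$. Choose a map $f$ from a neighborhood of $g$ in $G$ to $\mathbb A^n$ which is étale on $X$. Near $g$, let $X^\circ$ be the locus over which $\pi_K$ is an isomorphism. Its complement has codimension at least two.

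Write a point of $X^\circ$ as $g'=h\cdot y$, with $y$ a smooth point of $Y_K$. Choose $\xi_i\in\mathfrak l$ lifting a basis of $\mathfrak p/\mathfrak p_K$, and a basis $\eta_j$ of $T_yY_K$. Put
$$\omega_\epsilon(y)=\bigwedge_i\bigl(\xi_iy-\epsilon\,y\,d\varphi(\xi_i)\bigr)\wedge\bigwedge_j\eta_j,\qquad \delta(g',\epsilon)=\frac{df(h\cdot\omega_\epsilon(y))}{df(h\cdot\omega_1(y))},$$
where $df=df_1\wedge\dots\wedge df_n$.

The denominator is the Jacobian of $f\circ\pi_K$, so it is nonzero. The ratio is independent of the choices, because $Y_K$ is $P_K\times P_{\psi(K)}$-stable. Thus $\delta$ is a polynomial in $\epsilon$ whose coefficients are regular on $X^\circ$. They extend to $g$, and $\delta(g,1)=1$.

## 3. Singularities in characteristic zero

In this section $\mathcal Z$ is of complex type, $v\preccurlyeq w$, and $g\in T\dot v$. Put $\theta(h)=g\varphi(h)g^{-1}$ for $h\in L$. We also write $\theta$ for the injective linear map $v\psi$ on $\mathbb QI$.

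Following Bédard's construction (cf. [PWZ, §§4–5]), define $I_0=I$ and $\Phi_{I_{j+1}}=\Phi_I\cap\theta\Phi_{I_j}$. These subsystems are standard because $v^{-1}I>0$, and they decrease to $\Phi_{I_v}$. In particular, the $\theta$-orbit of a root in $\Phi_I\setminus\Phi_{I_v}$ eventually leaves $\Phi_I$.

Let $\mathfrak n$ be the sum of the root spaces outside $\mathfrak p+\operatorname{Ad}(g)\mathfrak b$. The space $(T_gG_v)g^{-1}$ contains $\mathfrak b$, $\operatorname{Ad}(g)\mathfrak b$, $\mathfrak l_v$, and $\xi-d\theta(\xi)$ for all $\xi\in\mathfrak l$. Together with $\mathfrak n$, these span $\mathfrak g$. Counting dimensions gives $T_gG=T_gG_v\oplus\mathfrak ng$, and therefore
$$T_gX=T_gG_v\oplus(T_gX\cap\mathfrak ng).\tag{3.1}$$

### 3.1. Paths

Let $K=K_w$, and let $u$ be either $w$ or $w_{0,K}w$. Thus $\overline{BuB}$ is $Y$ or $Y_K$. For $h,h'\in L/B_L$, write $h\to h'$ if $h^{-1}g\varphi(h')\in\overline{BuB}$. A *path* is a sequence of consecutive arrows. Let $R(\Sigma)$ be the set of predecessors of points of $\Sigma\subseteq L/B_L$.

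Put $\Sigma_x=\overline{B_Lx^{-1}B_L}/B_L$. By (S2),
$$R(\Sigma_x)=\Sigma_{\tau(x)},\qquad \tau(x)=\max\{x'\in W_I:x'v\le u*\psi(x)\},$$
where $\tau(x)$ is undefined if $R(\Sigma_x)$ is empty. The partial map $\tau$ is monotone.

Since $v\preccurlyeq w$, some $x$ satisfies $x\le\tau(x)$. So the iterates $\tau^j(w_{0,I})$ decrease to the largest such element $x^+$. The initial points of long paths form the variety $F^+=\Sigma_{x^+}$.

Apply the same argument on the other side, with $v^*\in W^J$. It shows that the endpoints of long paths form $F^-=\dot x^\circ\,\overline{B_Lx^-B_L}/B_L$, where $x^-$ is the largest solution of $v^*\psi(x)\le x*u$. Define
$$Z=\bigcup_{h\in F^-,\,h'\in F^+}h\,\overline{BuB}\,\varphi(h')^{-1}.$$

Let $Z_r\subseteq G^{2r+1}$ consist of the tuples $(g_{-r},\dots,g_r)$ for which there exist $h_{-r},\dots,h_{r+1}\in L$ with $h_j^{-1}g_j\varphi(h_{j+1})\in\overline{BuB}$ for all $j$. For large $r$, the set $Z$ is obtained from $Z_r$ by fixing $g_j=g$ for $j\ne0$.

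Both choices of $u$ give the same $Z_r$: adjust the $h_j$ by elements of $L_K$, from right to left. So they give the same $Z$. In the notation of §1.1,
$$Z=\dot x^\circ\,\overline{BzB},\qquad g\in\dot x^\circ T\dot a.\tag{3.2}$$

**Lemma 3.1.1.** *For every $h'$ and $j$, the set $R^j(\{h'\})$ is empty or of the form $l\Sigma_x$ with $l\in L_{I_j}$. The paths of given length with given ends form a connected or empty set.*

*Proof.* Write $g\varphi(l)=p\dot v'b$ with $p\in P$, $v'\in{}^IW$ and $b\in B$. Let $\bar p\in L$ be the Levi part of $p$. By (S2), the set $R(l\Sigma_x)$ is empty or of the form $\bar p\Sigma_{x'}$.

The group $\bar pB_L\bar p^{-1}$ is the image in $L$ of $P\cap{}^{g\varphi(l)}B$. If $l\in L_{I_j}$, it lies in $L\cap{}^gP_{\psi(I_j)}=L\cap P_{I_{j+1}}$. This proves the first assertion by induction.

For the second, map a path of length $j$ from $h$ to $h'$ to its second vertex. The image is the intersection of $R^{j-1}(\{h'\})$ with the set of successors of $h$. When nonempty, both sets are translates of Schubert varieties, so the image is connected by (S1). The map is proper, and its fibers are connected by induction. ∎

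### 3.2. An upper bound for the tangent space

We use the following theorem of He and Thomsen on $\mathcal R$-Schubert varieties [HT]. For a zip datum in positive characteristic whose isogeny is an isomorphism, the group has a Frobenius splitting compatible with all subvarieties $E\cdot\overline{BuB}$. Their scheme-theoretic intersections are therefore reduced. By spreading out, these intersections are also reduced over $\mathbb C$ [BK, §1.6].

**Proposition 3.2.1.** *One has $T_gX\cap\mathfrak ng\subseteq T_gZ$.*

*Proof.* Take $r$ large. Let $H\subseteq(P\times Q)^{2r+1}$ be the group of $(p_j,q_j)$ such that $\bar q_j\equiv\varphi(\bar p_{j+1})$ modulo the center of $L_J$, for $-r\le j<r$. It acts by $g_j\mapsto p_jg_jq_j^{-1}$, and $Z_r=H\cdot Y^{2r+1}$.

Consider the zip datum on $G^{2r+1}$ given by
$$T\times L^{2r}\to L_J^{2r}\times T,\qquad (t,(h_j))\mapsto((\varphi(h_j)),t).$$
The $H$-saturation of a product of Schubert varieties is one of the subvarieties in the theorem of He and Thomsen for this datum.

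Let $O\subseteq G^r$ be the orbit of $(g,\dots,g)$ under the analogue of $H$ with $r$ factors. It contains $(BvB)^r$. Indeed $B_L\dot v\subseteq\dot vB$, so Borel factors can be moved successively to the right end and absorbed there. Hence
$$\overline O\times G\times\overline O=H\cdot\bigl(\overline{BvB}^{\,r}\times G\times\overline{BvB}^{\,r}\bigr).$$
It follows that $Z_r\cap(O\times G\times O)$ is reduced. It maps equivariantly to the homogeneous space $O\times O$, so its fibers are reduced. Thus $Z$ is the *scheme-theoretic* fiber of $Z_r$ defined by $g_j=g$ for $j\ne0$.

The elements $(t_j,g^{-1}t_jg)$ of $H$, with $t_j\in T$, form a diagonalizable group fixing $(g,\dots,g)$. Its weights on $(\mathfrak ng)^{2r+1}$ are pairwise distinct. Indeed, any one $t_j$ can be chosen freely, which separates the roots in factor $j$. One can also take $t_i=1$ for $i<j$ and $t_j$ central in $L$, which separates factor $j$ from the earlier factors.

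Let $\eta\in T_gX\cap\mathfrak ng$. The diagonal maps $X$ into $Z_r$, so $(\eta,\dots,\eta)$ is tangent to $Z_r$. Since the weights are distinct, its middle component $(0,\dots,\eta,\dots,0)$ is also tangent to $Z_r$. Hence $\eta\in T_gZ$. ∎

### 3.3. Cyclic chains

We now take $u=w_{0,K}w$, and assume that $X$ is smooth at $g$.

**Lemma 3.3.1.** *For all large $j$, any point of $F^+$ is joined to any point of $F^-$ by a path of length $j$.*

*Proof.* We first show that $x^+$ is the only fixed point of $\tau$. For $x\le\tau(x)$, write $\tau^\infty(x)$ for the limit of the increasing sequence of iterates.

Given a fixed point, choose $x$ minimal among the elements with $x\le\tau(x)$ and with that limit. Write $xv=u'\psi(x')$ with $u'\le u$ and $x'\le x$. Then $x'\le x\le\tau(x')$, so minimality gives $x'=x$. Thus every fixed point equals $\tau^\infty(x)$ for some $x$ with $\dot x^{-1}\to\dot x^{-1}$.

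Let $C\subseteq(L/B_L)^2$ be the set of arrows, and let $\lambda$ be a regular dominant cocharacter. Put $C_c=C\cap\{(\lambda(c)h,h)\}$. This is a flag bundle over $\pi_K^{-1}(\lambda(c)^{-1}g)$. For general $c$, the variety $X$ is smooth at $\lambda(c)^{-1}g$, so $C_c$ is connected.

As $c\to0$, the graph of $\lambda(c)$ degenerates to $\bigcup_x\Sigma^x\times\Sigma_x$, where $\Sigma^x$ is the Schubert variety opposite to $\Sigma_x$ (see [BP]). The points $(\dot x^{-1},\dot x^{-1})$ found above lie in every $C_c$. By Stein factorization, they lie in one connected component of
$$\bigcup_x C\cap(\Sigma^x\times\Sigma_x).$$
If $C$ meets $\Sigma^x\times\Sigma_{x'}$, then $\Sigma^x$ meets $\Sigma_{\tau(x')}$, so $x\le\tau(x')$. Therefore $\tau^\infty(x)$ is defined for each nonempty closed piece of this union, and it agrees on pieces that meet. This proves uniqueness of the fixed point.

By (S2) and induction, the domain of $\tau^i$ has a least element. For large $i$ this domain is constant and $\tau$-stable, so its least element $x_{\min}$ satisfies $x_{\min}\le\tau(x_{\min})$. The iterates of $x_{\min}$ and of $w_{0,I}$ both reach $x^+$. Hence, for large $i$, the map $\tau^i$ equals $x^+$ wherever it is defined.

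Let $h'\in F^-$. For large $j$, Lemma 3.1.1 gives $R^j(\{h'\})=l\Sigma_x$ with $l\in L_v$. For such $l$ we have $R(l\Sigma)=\theta(l)R(\Sigma)$. In particular, $F^+$ is $L_v$-stable. Thus $R^{i+j}(\{h'\})=\theta^i(l)\Sigma_{x^+}=F^+$ for large $i$. ∎

For $m\ge1$, let $X^{(m)}\subseteq G^m$ be the image of
$$\widetilde X^{(m)}=\{(g_j,h_j)_{j\in\mathbb Z/m}: h_j\in L/(L\cap P_K),\ h_j^{-1}g_j\varphi(h_{j+1})\in Y_K\}.$$
The latter is normal and irreducible of dimension $nm$. Put $\mathbf g=(g,\dots,g)$. For large $m$, Lemma 3.3.1 gives
$$(g_0,g,\dots,g)\in X^{(m)}\iff g_0\in Z.\tag{3.3}$$

**Proposition 3.3.2.** *Let $f$ be as in §2.4. For every large prime $m$, the product map $f^m\colon X^{(m)}\to\mathbb A^{nm}$ is étale at $\mathbf g$.*

*Proof.* Map a closed path of length $m$ to $(h_0,h_1)\in C\cap(F^-\times F^+)$. This map is surjective with connected fibers, by Lemmas 3.3.1 and 3.1.1. Its target is a fiber of the multiplication map of three Schubert varieties, so it is connected by (S1). The fiber of $\widetilde X^{(m)}$ over $\mathbf g$ is therefore connected. Hence $X^{(m)}$ is unibranch at $\mathbf g$, and its completed local ring there is a domain of dimension at most $nm$.

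A point $g'=h\cdot y$ of $X^\circ$ gives a smooth diagonal point of $\widetilde X^{(m)}$. There, the map to $G^m$ has differential
$$(\xi_j,\eta_j)_j\longmapsto\bigl(h\cdot(\xi_jy-y\,d\varphi(\xi_{j+1})+\eta_j)\bigr)_j.$$
Diagonalizing the cyclic shift shows that $f^m$ is étale at this point if and only if $\prod_{\epsilon^m=1}\delta(g',\epsilon)\ne0$. Since $\delta(g,\cdot)$ is a polynomial with $\delta(g,1)=1$, this holds near $g$ for every large prime $m$.

Apply Lemma 2.4.1 to the diagonal copy of $X$ in $G^m$, with the constant family $\mathcal Y_t=X^{(m)}$. It shows that $X^{(m)}$ contains a smooth $nm$-dimensional formal germ at $\mathbf g$ on which $f^m$ is an isomorphism. By the first paragraph, this germ is the whole completion. ∎

**Corollary 3.3.3.** *The variety $Z$ is smooth at $g$, and $T_gZ\subseteq T_gX$.*

*Proof.* By Proposition 3.3.2, the shift-invariant part of $T_{\mathbf g}X^{(m)}$ has dimension $n$. So it is the diagonal copy of $T_gX$. If $\eta\in T_gZ$, then $(\eta,0,\dots,0)$ is tangent to $X^{(m)}$ by (3.3). Summing its shifts gives $\eta\in T_gX$.

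Let $T'$ be the identity component of the group of $(t_j)\in T^m$ with $t_0=1$ and $\alpha(t_{j+1})=(\theta\alpha)(t_j)$ for all $\alpha\in I$ and all $j$. It acts on $X^{(m)}$ by $g_j\mapsto t_jg_j(g^{-1}t_jg)^{-1}$. Its fixed locus is smooth at $\mathbf g$, since $X^{(m)}$ is. This locus is $X^{(m)}\cap\prod_jH_jg$, where $H_j$ is the centralizer of the $j$-th projection of $T'$. In particular, $H_0=G$.

For $0<j<m$, the defining equations of $T'$ show that a root belongs to $H_j$ exactly when it lies in
$$\operatorname{domain}(\theta^j)+\operatorname{image}(\theta^{m-j}).$$
The domains and the images of the powers of $\theta$ both decrease to the largest $\theta$-stable subspace of $\mathbb QI$. For large $m$, the sum is therefore its first term if $j<m/2$, and its second term if $j>m/2$. Thus:

- for $0<j<m/2$, we have $H_j\subseteq L$ and $\theta(H_j)\subseteq H_{j-1}$;
- for $m/2<j<m$, we have $H_j\subseteq\theta(L)$ and $\theta^{-1}(H_j)\subseteq H_{j+1}$.

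The moves $(g_{j-1},g_j)\mapsto(g_{j-1}\varphi(h),h^{-1}g_j)$ preserve $X^{(m)}$. Starting from $j$ near $m/2$, they sweep all the factors $H_j$ into position $0$. By (3.3), the fixed locus is then isomorphic to $Z\times\prod_{j\ne0}H_j$. So $Z$ is smooth at $g$. ∎

### 3.4. Proof of Theorem A

Put $d=\ell(w)-\ell(v)$. The space $T_gZ$ is $T$-stable and contains $g\mathfrak b$. Hence
$$\dim(T_gZ+\mathfrak pg)=\dim P+\ell(v)+\dim(T_gZ\cap\mathfrak ng).$$
By (3.2) and (S3), condition (3) says that $Z$ is smooth at $g$ and that $\dim(T_gZ\cap\mathfrak ng)=d$.

Assume (3). Proposition 3.2.1 and (3.1) give $\dim T_gX\le n$ for every $g\in T\dot v$. By (Z), this proves (2). Clearly (2) implies (1).

Assume (1). By (Z), the variety $X$ is smooth at some $g\in T\dot v$. Proposition 3.2.1 and Corollary 3.3.3 show that $Z$ is smooth at $g$ and that
$$T_gZ\cap\mathfrak ng=T_gX\cap\mathfrak ng.\tag{3.4}$$
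This space has dimension $d$ by (3.1), which proves (3). ∎

## 4. Comparison with characteristic $p$

Put $K=K_w$. Let $I'$ be the set of $\alpha\in I$ such that $Y_I$ is right $P_{\{\psi\alpha\}}$-stable. Then $K\subseteq I'$, and $I'=I$ only if $K=I$.

### 4.1. Reduction to a smaller parabolic

**Lemma 4.1.1.** *Suppose that $X$ is smooth at $g$, and that $\delta(g,0)\ne0$ for some $f$ as in §2.4. Then $\pi_{I'}$ is an isomorphism over a neighborhood of $g$.*

*Proof.* For $g'=h\cdot y\in X^\circ$ near $g$, we have $df(h\cdot\omega_0(y))\ne0$. So $y$ is $K$-transverse. By Lemma 2.3.2, the translate $h\cdot Y_I=Y_I\varphi(h)^{-1}$ is smooth at $g'$, and $f$ is étale on it there.

These translates form a family over $\widetilde X_K$. By Lemma 2.4.1, all those with $(g,h)\in\pi_K^{-1}(g)$ contain one smooth $n$-dimensional germ at $g$. They are normal and irreducible of dimension $n$. So they all have this germ, and they coincide. Hence the corresponding $h$ lie in one coset of $L\cap P_{I'}$. Now apply Zariski's main theorem to the birational map $\pi_{I'}$. ∎

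### 4.2. Proof of Theorem B

Consider the following condition on $v$:

**(F)** $v\le w$, the variety $Y_I$ is smooth at $\dot v$, and $D_1(v)\cup D_2(v)\subseteq W_K$.

By (S3), it depends only on the root system, $I$, $\psi$, $v$ and $w$. So Theorem B follows from the next proposition.

**Proposition 4.2.1.** *Let $U=\bigcup_{v\in\Gamma}G_v$ be open in $X$. Then (F) holds for all $v\in\Gamma$ if and only if:*

1. *in Frobenius type, $U$ is smooth;*
2. *in complex type, $U$ is smooth and $v\le w$ for all $v\in\Gamma$.*

*Proof.* Assume (F). By Lemmas 2.3.2 and 2.3.3, the variety $X$ is smooth at some point of $G_v$. This step is a variant of the argument with separating canonical covers in [KLR]. Smoothness along all of $G_v$ follows from homogeneity, or from Theorem A. We now prove the converses.

*Frobenius type.* Here $\delta=1$. By Lemma 4.1.1, the map $\pi_{I'}$ is an isomorphism over the smooth locus of $X$. Passing to $\mathcal Z_{I'}$ and using induction on $|I|$, we get the same for $\pi_K$. Since $d\varphi=0$, injectivity of $d\pi_K$ says that every $y\in Y_K\cap U$ is $K$-transverse.

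Let $v\in\Gamma$ and $y\in Y_K\cap G_v$. After acting by $L_K$, we may assume that $y\in Bv'B$ with $v'\in{}^KW$. Lemma 2.3.2 forces $v'\in{}^IW$, so $v'=v$ and $v\le w$. Lemmas 2.3.1 and 2.3.2 now give (F).

*Complex type.* We use induction on $|I|$, and then on $|\Gamma|$. If $K=I$, then $X=Y_I$ and there is nothing to prove. So assume $I'\ne I$. Let $v$ be minimal in $\Gamma$, so that (F) is known for the other elements. We first show that
$$D_2(v)\subseteq W_{I'}.\tag{4.1}$$

*Case 1: $D_1(v)\not\subseteq W_{K_v}$.* Choose $\alpha_0\in I\setminus K_v$ with $s_{\alpha_0}v\le w$. Put $\alpha_{i+1}=v\psi(\alpha_i)$ as long as this root lies in $I$. The resulting set is not $v$-admissible. So the sequence ends at some $\alpha_r$ for which $v'=vs_{\psi\alpha_r}$ lies in ${}^IW$ and $v'>v$.

At each step, $L\cdot Bs_{\alpha_i}vB=L\cdot Bvs_{\psi\alpha_i}B$. Hence $y=\dot s_{\alpha_0}\dot v$ lies in $Y\cap G_{v'}$, and $v'\in\Gamma$. By (F) for $v'$ and Lemma 2.3.1, we have $y\in L_K\cdot Bv'B$. So $y$ is $K$-transverse, and Lemma 2.3.2 gives $D_1(v)\subseteq W_K$.

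By Lemma 2.3.3, the point $(t\dot v,1)$ is isolated in its $\pi_K$-fiber for general $t$. That fiber is connected. Thus $D_2(v)\subseteq W_K$.

*Case 2: $D_1(v)\subseteq W_{K_v}$.* Put $g=\dot v$. We have $g\varphi(L_{K_v})\subseteq L_{K_v}\overline{BvB}$ and $v\le w$. So every flag coming from $L_{K_v}$ has a predecessor of the same kind, and therefore lies in $F^-$. Also $1\in F^+$. Thus $Z\supseteq Y_{K_v}$.

By Lemma 2.3.2, we have $T_gY_I\subseteq T_gZ+\mathfrak pg$. The latter space has dimension $n$ by §3.4. So $Y_I$ is smooth at $g$, and (3.4) gives $T_gY_I\cap\mathfrak ng=T_gX\cap\mathfrak ng$.

Let $\lambda$ be minus the sum of the positive coroots, and put $c\star y=(v\lambda)(c)\,y\,\lambda(c)^{-1}$. Choose $f$ with homogeneous components for this action, such that its differential at $g$ has as kernel the $T$-stable complement of $T_gX\cap\mathfrak ng$ in $\mathfrak ng$. Then $f$ is étale at $g$ on both $X$ and $Y_I$.

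Since $v\le w$, the cell $BwB$ meets the slice $(N^-\cap{}^vN^-)g$, where $N^-$ is the unipotent radical of the opposite Borel. Choose $y$ in this intersection. Then $c\star y\to g$ as $c\to0$. By homogeneity, $f$ is étale on $Y_I$ at $y$.

In the definition of $\delta$, take root vectors $\xi_\alpha\in\mathfrak g_{-\alpha}$, for $\alpha\in\Phi_I^+\setminus\Phi_K$. Transporting from $c\star y$ to $y$ gives
$$\frac1{\delta(c\star y,0)}=\frac{df\bigl(\bigwedge_\alpha(\xi_\alpha y-c^{e_\alpha}y\,d\varphi(\xi_\alpha))\wedge\bigwedge_j\eta_j\bigr)}{df(\omega_0(y))},\qquad e_\alpha=2\operatorname{ht}(v^{-1}\alpha)-2\operatorname{ht}(\alpha).$$
All $e_\alpha$ are nonnegative, because $v^{-1}I>0$. So the right side stays bounded as $c\to0$, and $\delta(g,0)\ne0$. Lemmas 4.1.1 and 2.3.1 give (4.1).

*End of the induction.* By (4.1) and Lemma 2.3.1, the map $\pi_{I'}$ is bijective over $U$, and hence an isomorphism there. Moreover, $X_{I'}\cap U$ is smooth and is the union of the $\mathcal Z_{I'}$-strata indexed by $\Gamma$. By induction on $|I|$, we get $D_2(v')\subseteq W_K$ for all $v'\in\Gamma$. Likewise, $Y_K\cap U$ is then smooth and is the union of the $\mathcal Z_K$-strata indexed by $\Gamma$.

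Suppose that $s_\alpha v\le w$ with $\alpha\in I\setminus K$. The $\mathcal Z_K$-stratum of $s_\alpha v\in{}^KW$ lies in $Y_K$ and has $\dot v$ in its closure, so it meets $U$. This is impossible, since $s_\alpha v\notin\Gamma$. Hence $D_1(v)\subseteq W_K$, and Lemma 2.3.2 shows that $Y_I$ is smooth at $\dot v$. ∎

### 4.3. Example: signature $(3,3)$

Take $G=\mathrm{GL}_6$ split. Then $I=J=\{1,2,4,5\}$ and $\psi(i)\equiv i+3\pmod 6$. Let
$$w=s_3s_4s_5,\qquad v=s_3s_2.$$
Since $s_5v\psi(s_5)=s_3s_5\le w$, we have $v\preccurlyeq w$, in codimension one. However, $v\not\le w$.

Take $x^\circ=s_2s_5$, so that $v^*=s_2s_3$. The iterations of §3.1, with $u=w$, are
$$w_{0,I},\quad s_1s_5,\quad s_5=x^+,$$
$$w_{0,I},\quad s_1s_2s_1s_4,\quad s_1s_2s_4,\quad s_1s_2=x^-.$$
Hence $z=s_1(s_2s_3s_2)s_4s_5$ and $a=s_2s_3s_2s_5$.

The displayed factors of $z$ have disjoint supports. So its Schubert variety is an iterated flag bundle, and is smooth. Therefore six reflections $s$ satisfy $sa\le z$. Those in $W_I$ are $s_1,s_2,s_5$, which leaves $3=\ell(w)$.

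By Theorems A and B, the union $\mathscr X_{\mathbb C,w}\cup\mathscr X_{\mathbb C,v}$ is smooth, while $S_w\cup S_v$ is singular at every split prime.

## 5. The normal locus

### 5.1. Signature $(2,2)$

We use the coordinates of [KL, §7.6]. The upper left block defines a smooth surjection $\mathrm{GL}_4\to\mathrm{Mat}_2$. The zip group acts on this block by $A\mapsto hA\varphi(h)^{-1}$.

For $w=[3124]$, the block is strictly lower triangular on $BwBz_0^{-1}$. By irreducibility and dimension, $\overline G_w$ is thus the preimage of the surface $\{A:A\varphi(A)=0\}$.

Over $\mathbb C$, this surface is the nilpotent cone, which is normal. In characteristic $p$ it consists of the matrices $\binom st(t^p,-s^p)$, and its coordinate ring is $k[s^{p+1},s^pt,st^p,t^{p+1}]$. For odd $p$, the element $s^{p-1}t^2$ lies in the normalization of this ring but not in the ring. This proves Theorem C(1).

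### 5.2. A local model

In the rest of the paper, $n\ge3$ is the integer of Theorem C(2). Consider the reduced variety
$$V=\{(b,\Lambda)\in\mathrm{Mat}_n\times\mathrm{Gr}(2,n):\ \operatorname{rk}b\le1,\ \ b^{(p^2)}b=0,\ \ \operatorname{im}b^{(p)}\subseteq\Lambda\}.$$

**Lemma 5.2.1.** *The variety $V$ is irreducible. Put $e=(n-2)(p-1)$. If $e\le p^2$, then $V$ is normal. Otherwise it is non-normal at every point with $b=0$.*

*Proof.* Work over a standard chart $\operatorname{Spec}R$ of the Grassmannian, with $R=k[c_{j1},c_{j2}]$. Let $\mathcal C\subseteq\mathbb P^{n-1}_R$ be given by
$$x_j^p=c_{j1}x_1^p+c_{j2}x_2^p\qquad(3\le j\le n).$$
Let $\mathcal D\subseteq\mathcal C\times\mathbb P^{n-1}$ be the divisor $\sum x_iy_i^{p^2}=0$. It is an affine bundle over an open subset of the hypersurface with this equation in $\mathbb P^{n-1}\times\mathbb P^{n-1}$. So $\mathcal D$ is smooth and irreducible.

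The total space of $\mathcal O_{\mathcal D}(-1,-1)$ maps properly and birationally onto $V$, by $b=(x_iy_j)$. Hence $V$ is irreducible, and its normalization has coordinate ring $\bigoplus_{d\ge0}H^0(\mathcal D,\mathcal O(d,d))$.

The projection $\mathcal C\to\mathbb P^1_R$ to $(x_1:x_2)$ is finite. The direct image of $\mathcal O_{\mathcal C}$ is $\bigoplus\mathcal O(-a_3-\dots-a_n)$, where $0\le a_j<p$. This has two consequences:

- Every section of $\mathcal O_{\mathcal C}(d)$ is a polynomial in the $x_i$.
- The $R$-module $H^1(\mathcal C,\mathcal O(d))$ is free, and it is nonzero exactly when $d\le e-2$.

Now use the exact sequence of the divisor $\mathcal D$, and the Künneth formula with $n\ge3$. The degree $d$ part of the normalization modulo $\mathcal O(V)$ is the kernel of
$$H^1(\mathcal C,\mathcal O(d-1))\otimes k[y]_{d-p^2}\longrightarrow H^1(\mathcal C,\mathcal O(d))\otimes k[y]_d.$$
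The source vanishes unless $p^2\le d\le e-1$. So $V$ is normal if $e\le p^2$.

If $e>p^2$, take $d=e-1$. Then the target is zero and the source is a nonzero free $R$-module. This top degree piece is a submodule of the quotient, with support $\{b=0\}$. ∎

### 5.3. Proof of Theorem C(2)

Up to a torus factor, the group is $\operatorname{Res}_{\mathbb F_{p^2}/\mathbb F_p}\mathrm{GL}_{2n}$. A zip consists of bundles $D_i$ of rank $2n$, for $i\in\mathbb Z/2$, with subbundles $H_i,C_i$ and isomorphisms
$$(D_i/H_i)^{(p)}\simeq C_{i+1},\qquad H_i^{(p)}\simeq D_{i+1}/C_{i+1}.$$
Here $\operatorname{rk}H_0=n$ and $\operatorname{rk}H_1=n+2$.

Restrict to the open substack where $H_1+C_1=D_1$. There $\Lambda=H_1\cap C_1$ is a rank two subbundle of $C_1\simeq(D_0/H_0)^{(p)}$, and $H_1/\Lambda\simeq H_0^{(p)}$. We obtain a surjection
$$\beta\colon D_0\to D_0/C_0\simeq H_1^{(p)}\to H_0^{(p^2)}.$$

The map to the stack of quadruples $(D_0,H_0,\beta,\Lambda)$ is smooth and surjective, with irreducible fibers. Indeed, a zip is recovered from a quadruple by the following successive choices, each of which has these properties.

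1. An extension $H_1$ of $H_0^{(p)}$ by $\Lambda$. Then $D_1$ is its pushout along $\Lambda\subseteq C_1$.
2. A surjection $D_0\to H_1^{(p)}$ lifting $\beta$.
3. An isomorphism of its kernel with $(C_1/\Lambda)^{(p)}$.

Put $b=\beta|_{H_0}$, and impose three closed conditions: $\operatorname{rk}b\le1$; $b^{(p^2)}b=0$; and $(\ker\beta)^{(p)}$ maps into $\Lambda\subseteq(D_0/H_0)^{(p)}$.

The stack of quadruples has a smooth atlas on which $D_0=\mathcal O^n\oplus\mathcal O^n$, the first summand is $H_0$, and $\beta=(b,\iota)$ with $\iota$ invertible. In the coordinates $(b,\iota^{(p)}\Lambda,\iota)$, our conditions define $V\times\mathrm{GL}_n$.

Since $V$ is irreducible, these conditions define an open substack of one closed stratum $\overline{\mathcal X}_w$. Let $\mathcal X_v$ be the dense stratum in the irreducible locus $b=0$. Each stratum is represented by a pair of permutation matrices, and whether that pair satisfies our conditions does not depend on $p$. So $v$ and $w$ do not depend on $p$.

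By Lemma 5.2.1, $\overline S_w$ is normal along $S_v$ if and only if $(n-2)(p-1)\le p^2$. For odd $p$, this means $p\ge n-3$. ∎
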